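\documentclass[preprint,11pt]{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ca}{\mathcal{C}_a^r}
\newcommand{\Ka}{\mathcal{K}_a}
\newcommand{\ok}{\mathcal{O}(\mathcal{K}_a)}
\newcommand{\clok}{\overline{\ok}}
\newcommand{\Pen}{\mathcal{P}_r^{m\times n}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\nr}{nrank}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{frontmatter}

\title{A short proof of the explicit description of the irreducible components of the set of matrix pencils with bounded normal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

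\begin{abstract}
For $r<\min\{m,n\}$, the complex $m\times n$ matrix pencils with normal rank at most $r$ form an algebraic set with $r+1$ irreducible components. De Ter\'an, Dopico, and Landsberg proved that each component, which is the closure of a strict equivalence orbit, consists exactly of the sums of $r$ rank-$1$ pencils with a prescribed pattern of degrees. We give a short proof of this theorem whose only ingredient beyond elementary algebra is the Kronecker canonical form. The proof counts polynomial null vectors of bounded degree. One family of lower bounds on these counts defines the component, and a pencil that attains all the bounds lies in the dense orbit.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

Let $\Pen$ be the set of matrix pencils $A+\la B$, with $A,B\in\CC^{m\times n}$, whose normal rank does not exceed a given integer $r<\min\{m,n\}$. The irreducible components of this algebraic set were found by Waterhouse \cite{waterhouse} for $m=n=r+1$, and by De Ter\'an and Dopico \cite{dd-orbits} in general. They are the orbit closures, under strict equivalence, of certain pencils $\mathcal K_0,\dots,\mathcal K_r$ in Kronecker canonical form (KCF). The set $\Pen$ is also the union of $r+1$ sets $\mathcal C_0^r,\dots,\mathcal C_r^r$ of sums $u_1v_1^T+\cdots+u_rv_r^T$ of rank-$1$ pencils \cite{dd-addendum}. This parametrization has been applied to low-rank perturbation \cite{dd-addendum} and low-rank approximation \cite{dddg}. The main theorem of De Ter\'an, Dopico, and Landsberg \cite[Th.~5]{ddl} says that the two descriptions agree: $\Ca$ is the orbit closure of $\Ka$, and the sets $\Ca$ are the components of $\Pen$.

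Two proofs appear in \cite{ddl}; our comments on that paper refer to its arXiv version of June 2016. The first rests on the characterization of all inclusions between orbit closures of pencils (see \cite{pokr} and \cite[Th.~3.1]{eek2}). It combines this with a perturbation argument, an analysis of five cases, and the main result of \cite{dd-orbits}. The second uses the closedness of images of projective varieties, the decomposition in \cite{dd-addendum}, and the dimension of the orbit of $\Ka$. As written, it has a gap for $r\geq2$. The sum $\sum u_iv_i^T$ vanishes when $u_1$ and $v_2$ are the only nonzero vectors, so it does not define a regular map on the product of projective spaces considered there.

Two other works are close to this theorem. Chan and Ilten \cite[Th.~1.1]{ci}, extending a result of Eisenbud and Harris \cite{eh}, showed that the components of the Fano scheme of lines on a determinantal variety come from compression spaces. This is a projective counterpart of the statement that the sets $\Ca$ are the components of $\Pen$, and it is obtained from Grassmann bundles and the KCF. Dmytryshyn, Dopico, and Van Dooren \cite{ddv} related generic factorizations to generic orbits for matrix polynomials of any degree, in terms of the closures of the sets that generalize $\Ca$.

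In this paper we derive the whole theorem from the KCF. We need neither the inclusion relation between orbit closures, nor projective varieties, nor the dimension of any orbit, and the results quoted above from \cite{dd-orbits,dd-addendum} are reproved along the way. The main step, Lemma~\ref{lemma:key}, characterizes $\Ca$ by lower bounds on the nullities of some block Toeplitz matrices, and recognizes the orbit of $\Ka$ as the case of equality. Lower bounds on nullities define a closed set. A generic member of a polynomial family of matrices has the least nullity in the family, so the orbit is dense in that set.

The tools are classical. The link between block Toeplitz matrices and minimal indices (Lemma~\ref{lemma:count}) goes back to \cite[Ch.~XII]{gant} and \cite{bkak}. Boley \cite{boley} used these matrices to control the KCF under perturbations, and Van Dooren and Dopico \cite{vdd} used the maximality of their ranks to obtain generic minimal indices in the full rank case. Our lower bounds are the majorization conditions on minimal indices in \cite[Th.~3.1]{eek2}, specialized to $\Ka$ and written as nullities. What we add is a direct proof that they characterize $\Ca$. In that proof, one triangularization replaces the splittings of individual Kronecker blocks in \cite[Rem.~6 and Lemma~12]{ddl} and the case analysis that goes with them. The triangularization is the generalized Schur form \cite{stewart}, which was used to describe square singular pencils in \cite{dnn}.

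Section~\ref{sec:def} fixes the notation and states the theorem, Section~\ref{sec:proof} contains the proof, and Section~\ref{sec:conclusion} gives some conclusions.

\section{Notation, the Kronecker canonical form, and statement of the main result}\label{sec:def}

The {\em normal rank} $\nr Q$ of a pencil $Q=A+\la B$ is its rank over the field $\CC(\la)$. The {\em orbit} $\mathcal O(Q)$ consists of the pencils {\em strictly equivalent} to $Q$, that is, the pencils $EQF$ with $E$ and $F$ constant and invertible. We regard $m\times n$ pencils as points of $\CC^{2mn}$, and a bar denotes closure in the standard topology. We write $x_+:=\max\{x,0\}$, and the zero vector has degree $-\infty$.

The following is the only result on pencils that we use without proof.

\begin{theorem}\label{thm:kcf}
{\rm(Kronecker canonical form, \cite[Ch.~XII]{gant})}
Every complex pencil is strictly equivalent to a direct sum of {\rm right singular blocks}
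$$
L_\ve=\begin{pmatrix}\la&1&&\\&\ddots&\ddots&\\&&\la&1\end{pmatrix}_{\ve\times(\ve+1)}\qquad(\ve\geq0),
$$
{\rm left singular blocks} $L_\eta^T$ $(\eta\geq0)$, and a square pencil whose determinant is not identically zero. Any of the three parts may be absent.
\end{theorem}

The orders $\ve_1\leq\ve_2\leq\cdots$ and $\eta_1\leq\eta_2\leq\cdots$ of the singular blocks are the {\em right} and {\em left minimal indices} of the pencil. Transposition exchanges the two lists. Over $\CC(\la)$, the right singular blocks have full row rank and all other blocks have full column rank.

Let $0\leq a\leq r<\min\{m,n\}$, and set
$$
b:=r-a,\qquad p:=n-r,\qquad q:=m-r.
$$
Write $a=\alpha p+s$ and $b=\beta q+t$, with $0\leq s<p$ and $0\leq t<q$, and define the $m\times n$ pencil
$$
\Ka:=\diag(\underbrace{L_{\alpha+1},\dots,L_{\alpha+1}}_{s},\underbrace{L_\alpha,\dots,L_\alpha}_{p-s},\underbrace{L_{\beta+1}^T,\dots,L_{\beta+1}^T}_{t},\underbrace{L_\beta^T,\dots,L_\beta^T}_{q-t}).
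$$
Its $p$ right minimal indices add up to $a$, and its $q$ left minimal indices add up to $b$.

Let $\Ca$ be the set of sums $u_1v_1^T+\cdots+u_rv_r^T$ in which all $u_i\in\CC[\la]^m$ and $v_i\in\CC[\la]^n$ have degree at most $1$, and $u_1,\dots,u_a,v_{a+1},\dots,v_r$ are constant. (Requiring these constant vectors to be nonzero gives the same set, since the other factor may vanish.) After collecting the vectors into matrices, $\Ca$ is the image of the polynomial map
\begin{equation}\label{eq:phi}
\Phi(U,X,Y,V):=UX+YV,
\end{equation}
defined on the vector space of quadruples with $U\in\CC^{m\times a}$, $V\in\CC^{b\times n}$, and $X,Y$ pencils of sizes $a\times n$ and $m\times b$. In particular, $\Ca$ is contained in $\Pen$ and is invariant under strict equivalence. Choosing columns of $I_m$ for $U$ and rows of $I_n$ for $V$, we also see that
\begin{equation}\label{eq:cover}
\text{if $a$ rows and $b$ columns cover the nonzero entries of $Q$, then $Q\in\Ca$.}
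\end{equation}

\begin{theorem}\label{thm:main}
{\rm(\cite[Th.~5]{ddl})} Let $0\leq r<\min\{m,n\}$. Then:
\begin{itemize}
\item[{\rm(a)}] $\clok=\Ca$, for $a=0,1,\dots,r$.
\item[{\rm(b)}] $\Pen$ is Zariski closed, and it has exactly $r+1$ irreducible components, namely $\mathcal C_0^r,\dots,\mathcal C_r^r$.
\end{itemize}
\end{theorem}

The statement in \cite{ddl} also admits $r=\min\{m,n\}$ when $m\neq n$. For this value, claim (b) is false, while claim (a) holds, with the same proof, whenever $\Ka$ is defined. See Remark~\ref{rem:full}.

\section{The proof of Theorem \ref{thm:main} via polynomial null vectors}\label{sec:proof}

For an $m\times n$ pencil $Q=A+\la B$ and an integer $k\geq0$, let
$$
\nu_k(Q):=\dim_\CC\{x\in\CC[\la]^n:\ \deg x<k,\ Qx=0\}.
$$
Comparing coefficients in $Qx=0$ shows that $\nu_k(Q)$ is the nullity of
$$
T_k(Q):=\begin{pmatrix}A&&\\B&\ddots&\\&\ddots&A\\&&B\end{pmatrix}\in\CC^{(k+1)m\times kn}.
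$$

\begin{lemma}\label{lemma:count}
If $\ve_1,\ve_2,\dots$ are the right minimal indices of $Q$, then
\begin{equation}\label{eq:nu}
\nu_k(Q)=\sum_i(k-\ve_i)_+.
\end{equation}
In particular, $\nu_k(\Ka)=(kp-a)_+$ and $\nu_k(\Ka^T)=(kq-b)_+$.
\end{lemma}

\begin{proof}
The number $\nu_k$ is invariant under strict equivalence, additive over direct sums, and zero on blocks of full column rank. The polynomial null vectors of $L_\ve$ are $f\cdot(1,-\la,\dots,(-\la)^\ve)^T$ with $f\in\CC[\la]$, so $\nu_k(L_\ve)=(k-\ve)_+$. This gives \eqref{eq:nu}. For $\Ka$, the $p$ integers $k-\ve_i$ add up to $kp-a$. They differ by at most $1$, so no two have opposite signs, and their positive parts add up to $(kp-a)_+$. The same argument applies to $\Ka^T$.
\end{proof}

\begin{lemma}\label{lemma:key}
An $m\times n$ pencil $Q$ belongs to $\Ca$ if and only if
\begin{equation}\label{eq:key}
\nu_k(Q)\geq(kp-a)_+\quad\text{and}\quad\nu_k(Q^T)\geq(kq-b)_+\qquad\text{for all }k\geq0.
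\end{equation}
If all these inequalities are equalities, then $Q\in\ok$.
\end{lemma}

\begin{proof}
Let $Q=UX+YV$ be as in \eqref{eq:phi}. A vector $x$ with $\deg x<k$ has $kn$ coefficients. The conditions $Xx=0$ and $Vx=0$ impose $(k+1)a$ and $kb$ linear equations on them, and together they imply $Qx=0$. Hence
$$
\nu_k(Q)\geq kn-(k+1)a-kb=kp-a.
$$
The same count for $Q^T=V^TY^T+X^TU^T$ gives $\nu_k(Q^T)\geq kq-b$. Since $\nu_k\geq0$, this proves \eqref{eq:key}.

Conversely, assume \eqref{eq:key}. For $k=a+1$, the sum in \eqref{eq:nu} exceeds $k(p-1)$, so it has at least $p$ positive terms. Thus $Q$ has at least $p$ right minimal indices, and $\ve_p\leq a$. Let $e:=\ve_1+\cdots+\ve_p$ be the sum of the $p$ smallest ones. Taking $k=\ve_p$ gives
$$
kp-e=\nu_k(Q)\geq kp-a,
$$
so $e\leq a$. Likewise, $Q$ has at least $q$ left minimal indices, and $h:=\eta_1+\cdots+\eta_q\leq b$. By Theorem~\ref{thm:kcf} we may assume that
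$$
Q=\diag(L_{\ve_1},\dots,L_{\ve_p},\,S,\,L_{\eta_1}^T,\dots,L_{\eta_q}^T),
$$
where $S$ collects all remaining blocks. The blocks before $S$ have total size $e\times(e+p)$, and those after $S$ have total size $(h+q)\times h$. Therefore $S$ is square, of order $r-e-h=(a-e)+(b-h)$.

Any square pencil $S=S_0+\la S_1$ is strictly equivalent to an upper triangular one. Indeed, some nontrivial linear combination of $S_0$ and $S_1$ annihilates a constant vector $x\neq0$, so $S_0x$ and $S_1x$ are multiples of one vector $y\neq0$. In bases that start with $x$ and $y$, the first column of $S$ vanishes below the diagonal, and induction applies. Once $S$ is upper triangular, its nonzero entries are covered by its first $a-e$ rows and its last $b-h$ columns. Those of $Q$ are then covered by the first $a$ rows and the last $b$ columns, and $Q\in\Ca$ by \eqref{eq:cover}.

Finally, suppose that equality holds throughout \eqref{eq:key}. By \eqref{eq:nu}, the difference $\nu_{k+1}-\nu_k$ counts the right minimal indices that are at most $k$. So, by Lemma~\ref{lemma:count}, $Q$ has the same right and left singular blocks as $\Ka$. These blocks already fill an $m\times n$ pencil, and hence $Q\in\ok$.
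\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
(a) Each inequality in \eqref{eq:key} says that all minors of a certain order of $T_k(Q)$ or $T_k(Q^T)$ vanish, so $\Ca$ is Zariski closed. It contains $\ok$ by Lemmas~\ref{lemma:count} and \ref{lemma:key}, and therefore $\clok\subseteq\Ca$.

Now let $Q\in\Ca$. Write $Q=\Phi(w_0)$ and $\Ka=\Phi(w_1)$, and join these pencils by the polynomial curve
$$
Q_z:=\Phi\bigl((1-z)w_0+zw_1\bigr)\in\Ca,\qquad z\in\CC.
$$
A minor of $T_k(Q_z)$ or $T_k(Q_z^T)$ that is nonzero at $z=1$ vanishes for only finitely many $z$. Hence, for $z$ outside a countable set,
$$
\nu_k(Q_z)\leq\nu_k(\Ka)=(kp-a)_+\quad\text{and}\quad\nu_k(Q_z^T)\leq\nu_k(\Ka^T)=(kq-b)_+
$$
for all $k$. By Lemma~\ref{lemma:key}, these are equalities and $Q_z\in\ok$. Letting $z\to0$ outside the countable set, we get $Q\in\clok$.

(b) Let $Q\in\Pen$ be in KCF, and let $a$ be the number of rows occupied by its right singular blocks. Then $a\leq r$, and the other blocks occupy $\nr Q-a\leq r-a$ columns, so $Q\in\Ca$ by \eqref{eq:cover}. Thus
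$$
\Pen=\mathcal C_0^r\cup\cdots\cup\mathcal C_r^r.
$$
Each $\Ca$ is Zariski closed, and so is their union. Each $\Ca$ is irreducible, being the image of a vector space under a polynomial map. It remains to check that none of these sets contains another. If $\mathcal C_{a'}^r\subseteq\Ca$, then $\mathcal K_{a'}$ satisfies \eqref{eq:key}. Since $p,q\geq1$, taking $k$ large gives $a'\leq a$ and $r-a'\leq r-a$, so $a'=a$.
\end{proof}

\begin{Rem}\label{rem:full}
Suppose that $1\leq r=m<n$. Then $\Pen=\CC^{2mn}$ is irreducible, so it has one component and not $r+1$ (compare \cite[\S2]{dmdo}). Moreover, $\Ka$ is undefined for $a<r$, because $q=0$ left minimal indices cannot add up to $b>0$. For $a=r$, the pencil $\mathcal K_r$ is defined, with no left singular blocks. The proofs of both lemmas and of claim (a) then apply with $q=b=h=0$, and give $\overline{\mathcal O(\mathcal K_r)}=\mathcal C_r^r$. Taking $U=I_m$ in \eqref{eq:phi} shows that this set is all of $\Pen$. The case $r=n<m$, where $a=0$, follows by transposition.
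\end{Rem}

\section{Conclusions}\label{sec:conclusion}

We have obtained both descriptions of the irreducible components of $\Pen$, and their coincidence, from the KCF and the inequalities \eqref{eq:key}. The argument also provides equations for each component. The sufficiency part of Lemma~\ref{lemma:key} uses only $k\leq a+1$ for $Q$ and $k\leq b+1$ for $Q^T$. Consequently, an $m\times n$ pencil $Q$ lies in $\Ca$ if and only if
$$
\rank T_k(Q)\leq kr+a\quad\text{and}\quad\rank T_k(Q^T)\leq kr+b,\qquad k=1,\dots,r+1.
$$
Membership in a component can therefore be decided from the ranks of finitely many constant matrices built from the coefficients of $Q$.

\begin{thebibliography}{99}

\bibitem{bkak} R. R. Bitmead, S.-Y. Kung, B. D. O. Anderson, and T. Kailath.
\newblock Greatest common divisors via generalized Sylvester and Bezout matrices.
\newblock {\em IEEE Trans. Automat. Control}, 23 (1978) 1043--1047.

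\bibitem{boley} D. L. Boley.
\newblock The algebraic structure of pencils and block Toeplitz matrices.
\newblock {\em Linear Algebra Appl.}, 279 (1998) 255--279.

\bibitem{ci} M. Chan and N. Ilten.
\newblock Fano schemes of determinants and permanents.
\newblock {\em Algebra Number Theory}, 9 (2015) 629--679. arXiv:1312.2577.

\bibitem{dddg} S. Das, A. Dmytryshyn, F. M. Dopico, and M. Gulliksson.
\newblock Generic factorizations and alternating direction method for fixed-rank approximation of matrix polynomials.
\newblock arXiv:2611.04799, 2026.

\bibitem{dd-orbits} F. De Ter\'an and F. M. Dopico.
\newblock A note on generic Kronecker orbits of matrix pencils with fixed rank.
\newblock {\em SIAM J. Matrix Anal. Appl.}, 30 (2008) 491--496.

\bibitem{dd-addendum} F. De Ter\'an and F. M. Dopico.
\newblock Generic change of the partial multiplicities of regular matrix pencils under low-rank perturbations.
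\newblock {\em SIAM J. Matrix Anal. Appl.}, 37 (2016) 823--835.

\bibitem{ddl} F. De Ter\'an, F. M. Dopico, and J. M. Landsberg.
\newblock An explicit description of the irreducible components of the set of matrix pencils with bounded normal rank.
\newblock arXiv:1606.02574, June 2016. Journal version: {\em Linear Algebra Appl.}, 520 (2017) 80--103.

\bibitem{dmdo} A. Dmytryshyn and F. M. Dopico.
\newblock Generic matrix polynomials with fixed rank and fixed degree.
\newblock arXiv:1612.04085, 2016.

\bibitem{ddv} A. Dmytryshyn, F. M. Dopico, and P. Van Dooren.
\newblock Minimal rank factorizations of polynomial matrices.
\newblock arXiv:2312.00676, 2023.

\bibitem{dnn} F. M. Dopico, V. Noferini, and L. Nyman.
\newblock A Riemannian optimization method to compute the nearest singular pencil.
\newblock {\em SIAM J. Matrix Anal. Appl.}, 45 (2024) 2007--2038.

\bibitem{eek2} A. Edelman, E. Elmroth, and B. K\aa gstr\"om.
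\newblock A geometric approach to perturbation theory of matrices and matrix pencils. Part II: A stratification-enhanced staircase algorithm.
\newblock {\em SIAM J. Matrix Anal. Appl.}, 20 (1999) 667--699.

\bibitem{eh} D. Eisenbud and J. Harris.
\newblock Vector spaces of matrices of low rank.
\newblock {\em Adv. Math.}, 70 (1988) 135--155.

\bibitem{gant} F. R. Gantmacher.
\newblock {\em The Theory of Matrices}.
\newblock Chelsea, New York, 1959.

\bibitem{pokr} A. Pokrzywa.
\newblock On perturbations and the equivalence orbit of a matrix pencil.
\newblock {\em Linear Algebra Appl.}, 82 (1986) 99--121.

\bibitem{stewart} G. W. Stewart.
\newblock On the sensitivity of the eigenvalue problem $Ax=\lambda Bx$.
\newblock {\em SIAM J. Numer. Anal.}, 9 (1972) 669--686.

\bibitem{vdd} P. Van Dooren and F. M. Dopico.
\newblock Robustness and perturbations of minimal bases.
\newblock {\em Linear Algebra Appl.}, 542 (2018) 246--281. arXiv:1612.03793.

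\bibitem{waterhouse} W. C. Waterhouse.
\newblock The codimension of singular matrix pairs.
\newblock {\em Linear Algebra Appl.}, 57 (1984) 227--245.

\end{thebibliography}
\end{document}
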